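\documentclass[10pt, notitlepage]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\H{\mathbb{H}}
\def\fB{\mathcal{B}}
\def\fD{\mathcal{D}}
\def\fH{\mathcal{H}}
\def\fK{\mathcal{K}}
\def\fP{\mathcal{P}}
\newcommand{\hG}{\widehat{\G}}
\newcommand{\hH}{\widehat{\H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Prob}{\mathrm{Prob}_c}
\newcommand{\Irr}{\mathrm{Irr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Powers Averaging and the Amenable Radical\\ of Discrete Quantum Groups}
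\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simplicity and traces of the reduced $C^*$-algebra $C_r(\hG)$ of an arbitrary discrete quantum group $\G$, assuming neither unimodularity nor exactness. We prove that $C_r(\hG)$ is simple if and only if there is exactly one $\G$-equivariant ucp map from $C_r(\hG)$ to the Furstenberg boundary and this map is faithful. Equivalently, $\G$ satisfies Powers averaging towards a state with faithful GNS representation. This extends the theorem of Haagerup and Kennedy to a setting in which there is in general no invariant state to average to. We also prove that $\hG/\hG_F$ is always coamenable, where $\G_F$ is the cokernel of the Furstenberg boundary. Hence relative amenability and coamenability agree for all closed quantum subgroups, which answers a question of Kalantar, Kasprzak, Skalski, and Vergnioux. It follows that $C_r(\hG)$ has a tracial state exactly when $\hG_F$ is Kac type, and a unique one exactly when $\hG_F$ is the canonical Kac quotient of $\hG$.
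\end{abstract}

\tableofcontents

\section{Introduction}

For a discrete group $G$, both the ideals and the traces of the reduced $C^*$-algebra are controlled by the Furstenberg boundary $\partial_F G$. The algebra is simple precisely when the action on $\partial_F G$ is free, and it has a unique trace precisely when the kernel of this action, which is the amenable radical, is trivial \cite{KK17, BKKO17}. Building on this, Haagerup \cite{H16} and Kennedy \cite{K20} showed that the method by which Powers \cite{P75} treated free groups always applies: if the algebra is simple, then convex combinations of conjugates of any element $a$ approximate the scalar $\tau(a)1$ in norm, where $\tau$ is the canonical trace. Hartman and Kalantar \cite{HK23} recast this as uniqueness of a stationary state.

Kalantar, Kasprzak, Skalski, and Vergnioux \cite{KKSV22} constructed the Furstenberg boundary $C(\partial_F\G)$ of a discrete quantum group (DQG) $\G$, with the aim of quantizing this theory. On the side of simplicity, Anderson-Sackaney and Vergnioux \cite{ASV24} introduced a quantum Powers averaging property and showed that it implies simplicity of $C_r(\hG)$. In the unimodular case they derived it from the existence of a suitable boundary action. We know of no result in the literature which derives averaging from simplicity alone. The non-unimodular case has a basic obstacle. The classical proofs compare everything with the conjugation invariant state $\tau$. By \cite{AS22}, the $\G$-invariant states on $C_r(\hG)$ are exactly the tracial ones, and a simple $C_r(\hG)$ has none unless $\G$ is unimodular.

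Our main result shows that simplicity nevertheless always comes from averaging. Below, $a*f=(f\otimes\id)(W_\G^*(1\otimes a)W_\G)$ is the average of $a$ under the adjoint action, taken against a state $f\in\ell^1(\G)$.

\medskip
\noindent{\bf Theorem \ref{main}.} {\it Let $\G$ be a DQG. The following are equivalent:
\begin{enumerate}
\item $C_r(\hG)$ is simple;
\item there is exactly one $\G$-equivariant ucp map $C_r(\hG)\to C(\partial_F\G)$, and it is faithful;
\item there is a state $\psi$ on $C_r(\hG)$, vanishing on no non-zero ideal, such that for every $a\in C_r(\hG)$ and $\varepsilon>0$ some state $f\in\ell^1(\G)$ satisfies $\|a*f-\psi(a)1\|<\varepsilon$.
\end{enumerate}}

If $\G$ is unimodular, then $\psi$ is the Haar state. The Haar state can also be used whenever the crossed product $C(\partial_F\G)\rtimes_r\G$ is simple (Proposition \ref{haar}). For countable $\G$ we deduce the analogue of the theorem of Hartman and Kalantar (Corollary \ref{stationary}).

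On the side of traces, the role of the amenable radical is played by the quotient $\hG/\hG_F$, where $\G_F$ is the cokernel of the boundary action. In \cite{AS22}, existence and uniqueness of traces were described in terms of $\hG_F$ under the hypothesis that this radical is indeed amenable, that is, that $\hG/\hG_F$ is coamenable. Whether this always holds is part of \cite[Question 8.1]{KKSV22}. Anderson-Sackaney and Khosravi \cite{ASK23} proved it when $\G$ is unimodular or exact. We prove it in general.

\medskip
\noindent{\bf Theorem \ref{radical}.} {\it Let $\G$ be a DQG and $\hH$ a closed quantum subgroup of $\hG$. The following are equivalent:
\begin{enumerate}
\item $\hG/\hH$ is coamenable;
\item $\ell^\infty(\H)$ is relatively amenable in $\ell^\infty(\G)$;
\item $\hG_F\leq\hH$.
\end{enumerate}
In particular, $\hG/\hG_F$ is coamenable.}

\medskip
This makes the description of traces in \cite{AS22} unconditional. The corollary below also answers \cite[Question 3.10]{AS22}.

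\medskip
\noindent{\bf Corollary \ref{traces}.} {\it Let $\G$ be a DQG. Then $C_r(\hG)$ has a tracial state if and only if $\hG_F$ is Kac type. It has a unique tracial state if and only if it has a unique idempotent tracial state, if and only if $\hG_F=\hG_{Kac}$.}

\medskip
The proofs have two ingredients. The first is a representation of the reduced crossed product $C(\partial_F\G)\rtimes_r\G$ in which the isotropy of the boundary action acts by right multiplications (Proposition \ref{koopman}). For groups, the analogous fact is that point stabilizers in $\partial_FG$ are amenable \cite{BKKO17}. Our representation is modelled on the canonical implementation of Vaes \cite{V01}. We construct it with Day's convexity argument and the Powers--St{\o}rmer inequality, in the spirit of \cite{C76, T06}. The second ingredient replaces the invariant trace. We project Izumi's Poisson integral \cite{I02} to the boundary, and a martingale estimate shows that the resulting map, after averaging, pairs in the same way with all equivariant maps (Proposition \ref{absorb}).

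Two things are not proved here. We do not decide whether the state $\psi$ can always be taken to be the Haar state, as the averaging property of \cite{ASV24} requires. We also do not decide whether nuclearity of $C_r(\hG)$ implies amenability in the absence of a trace, which is the problem left by \cite[Corollary 3.9]{AS22}. Both questions are discussed at the end.

Section 2 fixes conventions and collects what we need about actions and the Furstenberg boundary. Section 3 contains the proofs. We first construct the representation and apply it to the radical and to traces. We then establish the martingale estimate and treat simplicity.

\section{Background on Quantum Groups}

\subsection{Discrete Quantum Groups}
Our reference is \cite[Chapter 1]{NT13}. Throughout, $\G$ is a DQG with compact dual $\hG$, Hopf $*$-algebra $\Pol(\hG)$, counit $\epsilon$, and Haar state $h$. We write
$$A=C_r(\hG).$$
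We have $\ell^\infty(\G)=\prod_{\pi\in\Irr(\hG)}\fB(H_\pi)$, and the fundamental unitary is $W_\G=\bigoplus_\pi U^\pi$. We use the coproduct $\Delta$ on $A$ for which the $U^\pi$ are representations. It is opposite to the one obtained from the conventions of \cite{AS22}. The unitary antipode exchanges the two, and none of our statements depends on the choice.

A {\bf representation} is a finite dimensional unitary matrix $U=(u_{ij})\in\fB(H_U)\otimes\Pol(\hG)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The tensor product of $U$ and $V$ is $U_{13}V_{23}$, and $\End(U)$ is the algebra of self-intertwiners of $U$. Each $U$ determines a normal unital $*$-homomorphism $\ell^\infty(\G)\to\fB(H_U)$, so each state on $\fB(H_U)$ gives a state in $\ell^1(\G)$. The set $\Prob(\G)$ of these finitely supported states is convex and weak$^*$ dense in the state space of $\ell^\infty(\G)$.

Let $Q_U$ be the positive invertible Woronowicz matrix of $U$. We always work in an orthonormal basis $(e_i)$ with $Q_Ue_i=q_ie_i$. The conjugate representation $\overline U$ has entries $\overline u_{ij}=(q_i/q_j)^{1/2}u_{ij}^*$, and the {\bf unitary antipode} is the $*$-antiautomorphism $R$ of $A$ with $R(u_{ij})=\overline u_{ji}$. We have $Q_{U\otimes V}=Q_U\otimes Q_V$, and $\Tr(Q_US)=\Tr(Q_U^{-1}S)$ for $S\in\End(U)$. Define states on $\fB(H_U)$ by
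$$\phi_U^{\pm}(x)=\Tr(Q_U^{\pm1}x)/\Tr(Q_U).$$
Unitarity of $\overline U$ gives
\begin{align}
\sum_k q_ku_{ki}u_{kj}^*&=q_i\delta_{ij}1, \label{unit1}\\
(\phi_U^-\otimes\id)(U^*(x\otimes1)U)&=\phi_U^-(x)1,\qquad x\in\fB(H_U). \label{unit2}
\end{align}
The Haar state satisfies $h(u_{ij}a)=q_iq_jh(au_{ij})$ for $a\in A$. Therefore $\sum_{i,k}q_ih(u_{ki}^*au_{ki})=\sum_{i,k}q_k^{-1}h(u_{ki}u_{ki}^*a)$, which says that
\begin{equation}\label{stat}
(\phi_U^+\otimes h)(U^*(1\otimes a)U)=h(a),\qquad a\in A.
\end{equation}
The DQG $\G$ is {\bf unimodular}, or $\hG$ is {\bf Kac type}, if $h$ is tracial, equivalently if every $Q_U$ is the identity. We call $\G$ {\bf countable} if $\Irr(\hG)$ is countable.

\subsection{Actions and Crossed Products}
A {\bf $\G$-$C^*$-algebra} is a unital $C^*$-algebra $B$ with a left coaction $\alpha:B\to M(c_0(\G)\otimes B)$, as in \cite{KKSV22}. Its components are unital $*$-homomorphisms $\alpha_U:B\to\fB(H_U)\otimes B$. We set $b*f=(f\otimes\id)\alpha(b)$ for $f\in\ell^1(\G)$. A linear map $\Phi$ is {\bf equivariant} if $\Phi(b*f)=\Phi(b)*f$ for all $b$ and $f$. When $X$ is a matrix over $B$, the symbols $\Phi(X)$ and $X*f$ are understood entrywise.

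For a state $\psi$ on $B$, the {\bf Poisson transform} $\fP_\psi=(\id\otimes\psi)\alpha:B\to\ell^\infty(\G)$ is an equivariant ucp map, and $f(\fP_\psi(b))=\psi(b*f)$.

Any unital $C^*$-algebra which receives a unital $*$-homomorphism from $A$ carries the {\bf adjoint action}
$$\alpha_U(x)=U^*(1\otimes x)U.$$
This applies to $A$ itself and to $\fB(\fH)$ for any representation of $A$ on $\fH$. The adjoint action on $\fB(\ell^2(\G))$ restricts to the coproduct on $\ell^\infty(\G)$.

The {\bf reduced crossed product} $B\rtimes_r\G$ contains $B$ and $A$, and is the closed span of $B\cdot\Pol(\hG)$. Its adjoint action restricts to the given action on $B$. The {\bf dual action} is the $*$-homomorphism
$$\delta:B\rtimes_r\G\to A\otimes_{min}(B\rtimes_r\G),\qquad \delta(a)=\Delta(a),\quad\delta(b)=1\otimes b\qquad(a\in A,\ b\in B).$$
The map $E_0=(h\otimes\id)\delta$ is the conditional expectation onto $B$ given by $E_0(ba)=h(a)b$.

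\begin{lem}\label{faithful}
If $A$ is simple, then every equivariant ucp map $\Phi$ from $A$ to a $\G$-$C^*$-algebra is faithful.
\end{lem}
\begin{proof}
The set $J=\{a:\Phi(a^*a)=0\}$ is a proper closed left ideal. If $a\in J$, equivariance gives $\sum_k\Phi(u_{ki}^*a^*au_{ki})=0$ for all $U$ and $i$. Hence $au_{ki}\in J$, so $J$ is two-sided.
\end{proof}

\subsection{Closed Quantum Subgroups and Coamenability}
A closed quantum subgroup $\hH\leq\hG$ is given by a surjective Hopf $*$-homomorphism $\pi_{\hH}:\Pol(\hG)\to\Pol(\hH)$. Dually, $\ell^\infty(\H)$ embeds in $\ell^\infty(\G)$ so that $(\id\otimes\pi_{\hH})W_\G=W_\H$. A vector $\eta\in H_U$ is $\hH$-invariant if it is fixed by $(\id\otimes\pi_{\hH})(U)$. The algebra $\ell^\infty(\H)$ acts on such vectors through the counit. The space
$$\Pol(\hG/\hH)=\{a\in\Pol(\hG):(\id\otimes\pi_{\hH})\Delta(a)=a\otimes1\}$$
is spanned by the elements $\sum_ju_{ij}\eta_j$ with $\eta$ an $\hH$-invariant vector.

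\begin{defn}\cite{KKSV22}
The quotient $\hG/\hH$ is {\bf coamenable} if $\epsilon$ is bounded on $\Pol(\hG/\hH)$ for the norm of $A$. The algebra $\ell^\infty(\H)$ is {\bf relatively amenable} if there is an equivariant ucp map $\ell^\infty(\G)\to\ell^\infty(\H)$.
\end{defn}

\begin{thm}\cite[Theorem 3.11]{KKSV22}\label{reduced}
The quotient $\hG/\hH$ is coamenable if and only if $\pi_{\hH}$ extends to a $*$-homomorphism $C_r(\hG)\to C_r(\hH)$.
\end{thm}

The {\bf canonical Kac quotient} $\hG_{Kac}\leq\hG$ is obtained by dividing the universal $C^*$-algebra of $\hG$ by the common kernel of the GNS representations of its tracial states (see \cite{S05} and \cite[Section 3.1]{AS22}). It is Kac type, and every tracial state on $\Pol(\hG)$ factors through $\Pol(\hG_{Kac})$.

\subsection{The Furstenberg Boundary}
We write
$$I=C(\partial_F\G),\qquad \fD=I\rtimes_r\G.$$
We use two properties of $I$, both proved in \cite[Section 4]{KKSV22}:
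\begin{itemize}
\item {\bf injectivity}: if $B_1\subseteq B_2$ is a unital inclusion of $\G$-$C^*$-algebras, then every equivariant ucp map $B_1\to I$ extends to an equivariant ucp map $B_2\to I$;
\item {\bf rigidity}: the only equivariant ucp map $I\to I$ is the identity.
\end{itemize}
We fix an equivariant ucp map $\Pi:\ell^\infty(\G)\to I$. By rigidity, $\Pi\circ\Psi=\id$ for every equivariant ucp map $\Psi:I\to\ell^\infty(\G)$, so every such $\Psi$ is injective.

The von Neumann algebra generated by the slices $(\id\otimes\mu)\alpha(b)$, for $b\in I$ and $\mu\in I^*$, is $\ell^\infty(\G_F)$ for a closed quantum subgroup $\hG_F\leq\hG$ \cite[Proposition 2.9]{KKSV22}. We call $\G_F$ the {\bf cokernel} of the boundary action. The action is {\bf faithful} if $\G_F=\G$.

The next two lemmas adapt standard arguments for groups \cite{BKKO17, H16, K20}.

\begin{lem}\label{extend}
Let $\pi:\fD\to\fB(\fK)$ be a unital representation which is faithful on $A$, and let $\Phi:A\to I$ be an equivariant ucp map. Then there is an equivariant ucp map $\Phi':\fB(\fK)\to I$ such that $\Phi'\circ\pi$ is an $I$-bimodule map extending $\Phi$.
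\end{lem}
\begin{proof}
Extend $\Phi\circ\pi^{-1}$ from $\pi(A)$ to $\fB(\fK)$ by injectivity. The map $\Phi'\circ\pi$ is equivariant, so it is the identity on $I$ by rigidity. Thus $I$ lies in its multiplicative domain.
\end{proof}

\begin{lem}\label{average}
Let $B$ be a $\G$-$C^*$-algebra which admits exactly one equivariant ucp map $\Phi:B\to I$. Let $\varphi$ be a state on $I$, let $F\subseteq B$ be finite, and let $\varepsilon>0$. Then some $f\in\Prob(\G)$ satisfies
$$\|b*f-\varphi(\Phi(b))1\|<\varepsilon\qquad\text{for all }b\in F.$$
In particular, this holds for $B=I$ and $\Phi=\id$.
\end{lem}
\begin{proof}
Choose a net $f_\lambda\in\Prob(\G)$ converging weak$^*$ to $\varphi\circ\Pi$. For every state $\psi$ on $B$ we have $\Pi\circ\fP_\psi=\Phi$, and hence
$$\psi(b*f_\lambda)=f_\lambda(\fP_\psi(b))\to\varphi(\Phi(b)).$$
So $b*f_\lambda\to\varphi(\Phi(b))1$ weakly for every $b$. Now apply Mazur's theorem in $B^F$.
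\end{proof}

\section{Traces and Simplicity}

\subsection{Isotropy Vectors}
Let $B$ be a $C^*$-algebra with an adjoint action. For a representation $U$, define
$$L_U:\fB(H_U)\otimes B\to B,\qquad L_U(X)=(\Tr(Q_U\,\cdot\,)\otimes\id)(UXU^*).$$
Directly from the definitions,
\begin{equation}\label{LU}
L_U(e_{ij}\otimes x)=(q_iq_j)^{1/2}\alpha_{\overline U}(x)_{ij},\qquad L_U(X\alpha_U(x))=L_U(X)x.
\end{equation}
By the first formula, $L_U$ maps $\fB(H_U)\otimes I$ into $I$ and commutes with equivariant maps.

\begin{defn}
Let $U$ be a representation of dimension $n$. An {\bf isotropy vector} for $U$ is a column $T\in M_{n,1}(I)$ with
$$\alpha_U(b)T=Tb\qquad\text{for all }b\in I.$$
It is {\bf homogeneous of weight $s>0$} if moreover $L_U(TY)=sYT$ for every row $Y\in M_{1,n}(I)$. In that case we define elements of $\fD$ by
$$\widetilde T_i=(q_i/s)^{1/2}\sum_jT_j^*u_{ij}^*,\qquad 1\leq i\leq n.$$
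\end{defn}

If $T$ is an isotropy vector, then $(1\otimes b)UT=U\alpha_U(b)T=UTb$. So the entries of $UT$ commute with $I$, and therefore so do the $\widetilde T_i$. When $\G$ is a group and $U$ is a group element $g$, the isotropy vectors are the functions on the boundary supported on the fixed points of $g$.

\begin{lem}\label{examples}
Let $U$ be a representation.
\begin{enumerate}
\item The isotropy vectors for $U$ with scalar entries form a $Q_U$-invariant subspace of $H_U$. Such a vector $\eta$ with $Q_U\eta=s\eta$ is homogeneous of weight $s$.
\item If $\Phi:A\to I$ is an equivariant ucp map, then $\Phi(U^*)e_l$ is a homogeneous isotropy vector of weight $q_l$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $\eta\in H_U$ be an isotropy vector and $Y$ a row over $I$. The entries of $U\eta$ commute with those of $Y$, so \eqref{unit1} gives
$$L_U(\eta Y)=\sum_{j,k}q_k(U\eta)_kY_ju_{kj}^*=\sum_{i,j}Y_j\Big(\sum_kq_ku_{ki}u_{kj}^*\Big)\eta_i=YQ_U\eta.$$
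This proves the second claim. Replacing $Y$ by $Y\alpha_U(b)$ and using \eqref{LU}, we get $Y\alpha_U(b)Q_U\eta=Y(Q_U\eta)b$ for all $Y$. Hence $Q_U\eta$ is again an isotropy vector.

2. By Lemma \ref{extend}, applied to a faithful representation, $\Phi$ extends to an equivariant $I$-bimodule map $\fD\to I$. Put $T=\Phi(U^*)e_l$. Applying $\Phi$ to $\alpha_U(b)U^*=U^*(1\otimes b)$ shows that $T$ is an isotropy vector. For a row $Y$ over $I$,
\[L_U(TY)=\Phi(L_U(U^*e_lY))=\Phi\big((\Tr(Q_U\,\cdot\,)\otimes\id)(e_lYU^*)\big)=q_l\Phi(YU^*e_l)=q_lYT.\qedhere\]
\end{proof}

For an equivariant ucp map $\Phi:A\to I$, define a linear map $\widetilde\Phi:\Pol(\hG)\to\fD$ on the coefficients of the irreducible representations by
\begin{equation}\label{tilde}
\widetilde\Phi(u_{li})=(q_i/q_l)^{1/2}\big(\Phi(U)U^*\big)_{li}.
\end{equation}
Thus for $T=\Phi(U^*)e_l$ we have $T_i^*=\Phi(u_{li})$ and $\widetilde T_i=\widetilde\Phi(u_{li})$.

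\subsection{A Representation of the Boundary Crossed Product}
We begin with a well-known consequence of the Powers--St{\o}rmer inequality.

\begin{lem}\label{PS}
Let $T:\fH_2\to\fH_1$ be a bounded operator. Let $\varrho_\lambda$ and $\varrho'_\lambda$ be nets of positive trace class operators on $\fH_1$ and $\fH_2$, with bounded traces. If $\|\varrho_\lambda T-T\varrho'_\lambda\|_1\to0$, then $\|\varrho_\lambda^{1/2}T-T\varrho_\lambda'^{1/2}\|_2\to0$.
\end{lem}
\begin{proof}
Put $\sigma_\lambda=\varrho_\lambda\oplus\varrho'_\lambda$ and $X=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, so that $\|[X,\sigma_\lambda]\|_1\to0$. For $t>0$ and $v=e^{itX}$, the inequality of \cite{PS70} gives
$$\|[v,\sigma_\lambda^{1/2}]\|_2^2\leq\|v\sigma_\lambda v^*-\sigma_\lambda\|_1\leq t\|[X,\sigma_\lambda]\|_1\to0.$$
Since $\|X-(v-1)/(it)\|\leq t\|X\|^2/2$, it follows that
$$\limsup_\lambda\|[X,\sigma_\lambda^{1/2}]\|_2\leq t\|X\|^2\sup_\lambda\|\sigma_\lambda^{1/2}\|_2.$$
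Let $t\to0$.
\end{proof}

\begin{prop}\label{koopman}
There exist a non-zero Hilbert space $\fK$, a unital representation $\kappa:\fD\to\fB(\fK)$, and a unital linear contraction $\theta:I\to\fB(\fK)$ such that
$$\kappa(\widetilde T_i)=\theta(T_i^*)$$
for every homogeneous isotropy vector $T$ and every $i$. In particular,
\begin{equation}\label{kappatheta}
\kappa\circ\widetilde\Phi=\theta\circ\Phi\quad\text{on }\Pol(\hG)
\end{equation}
for every equivariant ucp map $\Phi:A\to I$.
\end{prop}
\begin{proof}
Represent $\fD$ faithfully on a Hilbert space $\fH$. By injectivity there is an equivariant conditional expectation $E:\fB(\fH)\to I$.

\emph{Step 1: a representation on Hilbert--Schmidt operators.} Let $HS$ be the space of Hilbert--Schmidt operators on $\fH$. Let $x\in\fD$ act on $HS$ by left multiplication, and let $a\in A$ act by right multiplication by $R(a)$. Since $HS\cong\overline\fH\otimes\fH$, this defines a representation of $A\otimes_{min}\fD$. Composing it with $\delta$, we get a unital representation $\kappa_1$ of $\fD$. For $b\in I$ and $\zeta\in HS$ it satisfies
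$$\kappa_1(b)\zeta=b\zeta,\qquad \kappa_1(u_{ij}^*)\zeta=\sum_ku_{kj}^*\,\zeta\,R(u_{ik})^*=\sum_k(q_k/q_i)^{1/2}u_{kj}^*\,\zeta\,u_{ki}.$$
Put $J_U(\zeta)=U^*(Q_U^{1/2}\otimes\zeta)U$. Then
\begin{equation}\label{JU}
J_U(\zeta)_{ji}=q_i^{1/2}\kappa_1(u_{ij}^*)\zeta,\qquad J_U(\zeta)^*=J_U(\zeta^*).
\end{equation}
If $\zeta\geq0$, then $J_U(\zeta)\geq0$, and $J_U(\zeta)^2=U^*(Q_U\otimes\zeta^2)U$ is the density of the functional $X\mapsto\Tr(\zeta^2L_U(X))$.

\emph{Step 2: a net of normal states.} Let $T$ be a homogeneous isotropy vector for $U$ of weight $s$. The map $E$ is $I$-bimodular and commutes with $L_U$. So for every row $Y$ with entries in $\fB(\fH)$,
$$E(L_U(TY))=L_U(TE(Y))=sE(Y)T=sE(YT).$$
Given another representation $V$ and a matrix unit $e_{pr}\in\fB(H_V)$, consider the normal linear map from rows over $\fB(\fH)$ to $\fB(\fH)$ defined by
$$\Lambda(Y)=L_V\big(e_{pr}\otimes(L_U(TY)-sYT)\big).$$
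Since $E$ also commutes with $L_V$, we have $E\circ\Lambda=0$.

Fix a state $\varphi$ on $I$, and choose normal states $\omega$ on $\fB(\fH)$ converging weak$^*$ to $\varphi\circ E$. For each $\Lambda$ as above, the normal functionals $\omega\circ\Lambda$ converge weakly to $0$. Applying Mazur's theorem to finitely many $\Lambda$ at a time, we obtain a net of normal states $\omega_\lambda$ with
\begin{equation}\label{day}
\|\omega_\lambda\circ\Lambda\|\to0\qquad\text{for all choices of }U,T,V,p,r.
\end{equation}
Let $\xi_\lambda\in HS$ be the positive unit vector with $\omega_\lambda=\Tr(\xi_\lambda^2\,\cdot\,)$.

\emph{Step 3: square roots.} Fix $U$, $T$, $s$, and $V$. On $H_V\otimes\fH$ and on $H_U\otimes H_V\otimes\fH$ respectively, consider the positive operators
$$\eta_\lambda=J_V(\xi_\lambda),\qquad \varrho_\lambda=U_{13}^*(Q_U\otimes\eta_\lambda^2)U_{13}.$$
Their traces $\Tr(\eta_\lambda^2)$ and $\Tr(\varrho_\lambda)$ do not depend on $\lambda$. We regard $T$ as an operator $H_V\otimes\fH\to H_U\otimes H_V\otimes\fH$ which acts trivially on $H_V$. A bounded operator $Y$ in the opposite direction is a matrix $(Y_{pr})$, indexed by the basis of $H_V$, of rows over $\fB(\fH)$. By the last sentence of Step 1,
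$$\Tr\big((\varrho_\lambda T-sT\eta_\lambda^2)Y\big)=\sum_{p,r}\omega_\lambda\Big(L_V\big(e_{pr}\otimes(L_U(TY_{pr})-sY_{pr}T)\big)\Big).$$
So \eqref{day} gives $\|\varrho_\lambda T-sT\eta_\lambda^2\|_1\to0$, and Lemma \ref{PS} gives $\|\varrho_\lambda^{1/2}T-s^{1/2}T\eta_\lambda\|_2\to0$. Taking adjoints,
$$\|T^*\varrho_\lambda^{1/2}-s^{1/2}\eta_\lambda T^*\|_2\to0.$$
Now $\varrho_\lambda^{1/2}=U_{13}^*(Q_U^{1/2}\otimes\eta_\lambda)U_{13}$, and its $(p,r)$ block is $J_U(\zeta_\lambda)$, where $\zeta_\lambda=(\eta_\lambda)_{pr}$. Hence
$$\|T^*J_U(\zeta_\lambda)-s^{1/2}\zeta_\lambda T^*\|_2\to0.$$
By \eqref{JU}, the $i$th entry of the row $T^*J_U(\zeta_\lambda)$ is $s^{1/2}\kappa_1(\widetilde T_i)\zeta_\lambda$. Also by \eqref{JU}, $\zeta_\lambda$ is a fixed non-zero multiple of $\kappa_1(v_{rp}^*)\xi_\lambda$. As $V$, $p$, and $r$ vary, the elements $v_{rp}^*$ span $\Pol(\hG)$. We conclude that
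\begin{equation}\label{asymp}
\big\|\kappa_1(\widetilde T_i)\kappa_1(a)\xi_\lambda-(\kappa_1(a)\xi_\lambda)T_i^*\big\|_2\to0\qquad\text{for all }a\in\Pol(\hG).
\end{equation}

\emph{Step 4: passing to the limit.} Form the Hilbert space ultrapower of $HS$ along an ultrafilter refining the order filter of the net, and let $\xi=(\xi_\lambda)$. The representation $\kappa_1$ and the right multiplications by elements of $I$ act termwise on the ultrapower. Let $\fK$ be the closure of $\kappa_1(\fD)\xi$, and let $\kappa$ be the restriction of $\kappa_1$ to $\fK$. Let $\theta(y)$ be the compression to $\fK$ of right multiplication by $y\in I$.

The vectors $\zeta=b\,\kappa_1(a)\xi$, with $b\in I$ and $a\in\Pol(\hG)$, are total in $\fK$. Since $\widetilde T_i$ commutes with $b$, \eqref{asymp} shows that $\kappa(\widetilde T_i)\zeta=\zeta T_i^*$ for these vectors. Thus $\kappa(\widetilde T_i)=\theta(T_i^*)$. Finally, \eqref{kappatheta} follows from Lemma \ref{examples} and \eqref{tilde}.
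\end{proof}

We fix $\kappa$ and $\theta$ for the rest of the paper.

\subsection{The Amenable Radical and Traces}

\begin{thm}\label{radical}
Let $\G$ be a DQG and $\hH$ a closed quantum subgroup of $\hG$. The following are equivalent:
\begin{enumerate}
\item $\hG/\hH$ is coamenable;
\item $\ell^\infty(\H)$ is relatively amenable in $\ell^\infty(\G)$;
\item $\hG_F\leq\hH$.
\end{enumerate}
In particular, $\hG/\hG_F$ is coamenable.
\end{thm}
\begin{proof}
The implications $1\Rightarrow2\Rightarrow3$ go back to \cite{KKSV22}, and we include their short proofs.

$1\Rightarrow2$. By Theorem \ref{reduced} and Arveson's theorem, $\pi_{\hH}$ extends to a ucp map $\fB(\ell^2(\G))\to\fB(\ell^2(\H))$. This map is $A$-bimodular, hence equivariant for the adjoint actions. The action on $\fB(\ell^2(\H))$ is implemented by $W_\H$, so its Poisson transforms take values in $\ell^\infty(\H)$. Composing with one of them and restricting to $\ell^\infty(\G)$ gives the required map.

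$2\Rightarrow3$. There is an equivariant ucp map $\Psi:I\to\ell^\infty(\H)\subseteq\ell^\infty(\G)$, and it is injective. If $f\in\ell^1(\G)$ vanishes on $\ell^\infty(\H)$, then $\Psi(b*f)=\Psi(b)*f=0$, so $b*f=0$ for all $b\in I$. Hence every slice $(\id\otimes\mu)\alpha(b)$ lies in $\ell^\infty(\H)$, and $\ell^\infty(\G_F)\subseteq\ell^\infty(\H)$.

$3\Rightarrow1$. Let $\eta\in H_U$ be $\hH$-invariant. The slices of $\alpha(b)$ lie in $\ell^\infty(\H)$, so they act on $\eta$ through the counit. This means that $\alpha_U(b)\eta=\eta b$ for all $b\in I$, so $\eta$ is an isotropy vector with scalar entries.

We claim that every such isotropy vector satisfies
\begin{equation}\label{counit}
\kappa\Big(\sum_ju_{ij}\eta_j\Big)=\eta_i1.
\end{equation}
By Lemma \ref{examples} we may assume that $Q_U\eta=s\eta$, so that $\eta$ is homogeneous of weight $s$. Proposition \ref{koopman} gives
$$\kappa\Big(\sum_j\overline{\eta_j}\,u_{ij}^*\Big)=(s/q_i)^{1/2}\overline{\eta_i}\,1=\overline{\eta_i}\,1,$$
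because $\eta_i=0$ unless $q_i=s$. Taking adjoints proves \eqref{counit}.

It follows that $\kappa(a)=\epsilon(a)1$ for all $a\in\Pol(\hG/\hH)$. Since $\kappa$ is contractive on $A$, the quotient is coamenable.
\end{proof}

\begin{cor}\label{simplefaithful}
If $C_r(\hG)$ is simple, then $\G$ acts faithfully on its Furstenberg boundary.
\end{cor}
\begin{proof}
By Theorems \ref{radical} and \ref{reduced}, $\pi_{\hG_F}$ extends to $C_r(\hG)$. It is therefore injective.
\end{proof}

\begin{cor}\label{traces}
Let $\G$ be a DQG. Then $C_r(\hG)$ has a tracial state if and only if $\hG_F$ is Kac type. Moreover, the following are equivalent:
\begin{enumerate}
\item $C_r(\hG)$ has a unique tracial state;
\item $C_r(\hG)$ has a unique idempotent tracial state;
\item $\hG_F=\hG_{Kac}$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Corollary 3.21]{AS22}, the following two statements hold whenever $\hG/\hG_F$ is coamenable, hence always by Theorem \ref{radical}. A tracial state exists if and only if $\hG_F$ is Kac type. There is a unique idempotent tracial state if and only if a tracial state exists and $\hG_F=\hG_{Kac}$. Since $\hG_{Kac}$ is Kac type, this gives the first assertion and $2\Leftrightarrow3$.

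For $1\Rightarrow2$, note that the convolution square of a tracial state on $A$ is again a tracial state on $A$. So a unique tracial state is idempotent.

For $3\Rightarrow1$, a tracial state exists by the first assertion. Let $\tau$ be any tracial state, and let $\omega_F=h_{\hG_F}\circ\pi_{\hG_F}$. By \cite[Theorem 3.19]{AS22}, the convolution of $\tau$ with $\omega_F$ is $\tau$. On the other hand, $\tau$ factors through $\Pol(\hG_{Kac})=\Pol(\hG_F)$. By invariance of the Haar state of $\hG_F$, its convolution with $\omega_F$, on either side, is $\omega_F$. Hence $\tau=\omega_F$.
\end{proof}

\subsection{A Substitute for the Invariant Trace}
Consider the equivariant ucp map
$$\Theta=\Pi\circ\fP_h:A\to I.$$
When $\G$ is unimodular, $\Theta(a)=h(a)1$. In that case $\Phi(U)\Theta(U)^*=h(U)$ for every unital map $\Phi$, so this product does not depend on $\Phi$. We show that a form of this independence survives for every $\G$.

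\begin{prop}\label{absorb}
Let $U$ be a representation and $\varepsilon>0$. There are a representation $V$ and a scalar matrix $C\in\fB(H_U)$ such that
$$\big\|\big(\Phi(U)\Theta(U)^*\big)*\phi_V^--C\otimes1\big\|\leq\varepsilon$$
for every equivariant ucp map $\Phi:A\to I$.
\end{prop}
\begin{proof}
For a representation $V$, put
$$w_V=V_{23}^*U_{13}V_{23}\in\fB(H_U)\otimes\fB(H_V)\otimes A,\qquad X_V=(\id\otimes\id\otimes h)(w_V).$$
Thus $w_V=(\id\otimes\alpha_V)(U)$ and $\|X_V\|\leq1$. We have
$$(\id\otimes\id\otimes\Delta)(w_V)=V_{24}^*(w_V)_{123}U_{14}V_{24}.$$
Applying $h$ to the third leg gives
\begin{equation}\label{cov}
V_{23}(X_V\otimes1)V_{23}^*=(X_V\otimes1)U_{13}.
\end{equation}
Define
$$F(V)=(\Tr\otimes\phi_V^+)(X_VX_V^*)\in[0,\dim H_U].$$
We fix $V$ such that $F(V')\leq F(V)+\varepsilon^2$ for all representations $V'$.

\emph{Step 1: a martingale estimate.} For an irreducible representation $V'$, let
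$$Z_{V'}=X_{V\otimes V'}-X_V\otimes1\in\fB(H_U)\otimes\fB(H_V)\otimes\fB(H_{V'}).$$
We claim that
\begin{equation}\label{mart}
\big\|(\id\otimes\phi_V^-\otimes\id)(Z_{V'}Z_{V'}^*)\big\|\leq\varepsilon^2.
\end{equation}

Use \eqref{cov} for $V\otimes V'$ and for $V$, and note that $V'_{34}$ commutes with $X_V\otimes1$. This shows that conjugation by $V_{24}V'_{34}$ sends $Z_{V'}\otimes1$ to $(Z_{V'}\otimes1)U_{14}$. As $U$ is unitary,
$$Z_{V'}Z_{V'}^*\in\fB(H_U)\otimes\End(V\otimes V').$$

Let $S\in\End(V\otimes V')$, so that $V_{13}^*S_{12}V_{13}=V'_{23}S_{12}V'^*_{23}$. Applying $\phi_V^-$ to the first leg and using \eqref{unit2}, we see that $(\phi_V^-\otimes\id)(S)$ commutes with $V'$. It is therefore a scalar, namely
$$\phi^-_{V\otimes V'}(S)=\phi^+_{V\otimes V'}(S).$$
Consequently the operator in \eqref{mart} equals $M\otimes1$, where $M$ is the positive matrix
$$M=(\id\otimes\phi_V^+\otimes\phi_{V'}^+)(Z_{V'}Z_{V'}^*).$$
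By \eqref{stat} we have $(\id\otimes\id\otimes\phi_{V'}^+)(X_{V\otimes V'})=X_V$. Expanding $Z_{V'}Z_{V'}^*$ then gives
$$\|M\|\leq\Tr(M)=F(V\otimes V')-F(V)\leq\varepsilon^2.$$
This proves \eqref{mart}.

\emph{Step 2: passing to the boundary.} Write $\mathbb E=\id\otimes\phi_V^-\otimes\id$, and put
$$Z=\Theta(w_V)-X_V\otimes1\in\fB(H_U)\otimes\fB(H_V)\otimes I.$$
The $V'$ component of $\fP_h(w_V)$ is $X_{V\otimes V'}$. So $Z$ is the image under $\id\otimes\id\otimes\Pi$ of the family $(Z_{V'})_{V'\in\Irr(\hG)}$. By \eqref{mart} and the Kadison--Schwarz inequality,
$$\|\mathbb E(ZZ^*)\|\leq\varepsilon^2.$$

Let $\Phi:A\to I$ be an equivariant ucp map. Since $\alpha_V$ is a $*$-homomorphism and both $\Phi$ and $\Theta$ are equivariant,
\begin{align*}
\big(\Phi(U)\Theta(U)^*\big)*\phi_V^-&=\mathbb E\big(\Phi(w_V)\Theta(w_V)^*\big)\\
&=\Phi\Big(\mathbb E\big(w_V(X_V^*\otimes1)\big)\Big)+\mathbb E\big(\Phi(w_V)Z^*\big).
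\end{align*}
The last term has norm at most $\|\Phi(w_V)\|\,\|\mathbb E(ZZ^*)\|^{1/2}\leq\varepsilon$.

For the other term, \eqref{cov} gives $X_V^*\otimes1=V_{23}^*U_{13}^*(X_V^*\otimes1)V_{23}$. Hence
$$w_V(X_V^*\otimes1)=V_{23}^*(X_V^*\otimes1)V_{23}.$$
By \eqref{unit2}, $\mathbb E$ sends this element to $C\otimes1$, where $C=(\id\otimes\phi_V^-)(X_V^*)$. As $\Phi$ is unital, the proof is complete.
\end{proof}

\subsection{Simplicity and Powers Averaging}
Combining Propositions \ref{koopman} and \ref{absorb} gives the key step.

\begin{prop}\label{unique}
If $\kappa$ is faithful on $A$, then $\Theta$ is the only equivariant ucp map $A\to I$.
\end{prop}
\begin{proof}
Suppose that $\Phi_1\neq\Phi_2$ are equivariant ucp maps $A\to I$. Then there are $a_0\in\Pol(\hG)$ and a state $\varphi$ on $I$ with $\varphi(\Phi_1(a_0)-\Phi_2(a_0))=1$. Apply Lemma \ref{average} to $B=I$ and the element $\Phi_1(a_0)-\Phi_2(a_0)$. We get $f\in\Prob(\G)$ such that $a=a_0*f\in\Pol(\hG)$ satisfies
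$$\|\Phi_1(a)-\Phi_2(a)-1\|<\tfrac12.$$
Let $x=\widetilde\Phi_1(a)-\widetilde\Phi_2(a)\in\fD$. By \eqref{kappatheta}, and since $\theta$ is a unital contraction, $\|\kappa(x)-1\|<\frac12$.

By Lemma \ref{extend}, there is a ucp map $\Theta':\fB(\fK)\to I$ such that $\Theta'\circ\kappa$ is an $I$-bimodule map extending $\Theta$. The element $z=\Theta'(\kappa(x))$ satisfies $\|z-1\|<\frac12$. Therefore
\begin{equation}\label{far}
\|z*\phi_V^--1\|<\tfrac12\qquad\text{for every representation }V.
\end{equation}

On the other hand, let $U$ be a direct sum of irreducible representations such that $a$ lies in the span of the coefficients of $U$. By \eqref{tilde} and bimodularity, $z$ is a linear combination of the entries of
$$\Phi_1(U)\Theta(U)^*-\Phi_2(U)\Theta(U)^*.$$
By Proposition \ref{absorb}, we can make $\|z*\phi_V^-\|$ arbitrarily small by a suitable choice of $V$. This contradicts \eqref{far}.
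\end{proof}

\begin{thm}\label{main}
Let $\G$ be a DQG. The following are equivalent:
\begin{enumerate}
\item $C_r(\hG)$ is simple;
\item there is exactly one $\G$-equivariant ucp map $C_r(\hG)\to C(\partial_F\G)$, and it is faithful;
\item there is a state $\psi$ on $C_r(\hG)$, vanishing on no non-zero ideal, such that for every $a\in C_r(\hG)$ and $\varepsilon>0$ some state $f\in\ell^1(\G)$ satisfies $\|a*f-\psi(a)1\|<\varepsilon$.
\end{enumerate}
When they hold, one can take $\psi=\varphi\circ\Theta$ for any state $\varphi$ on $C(\partial_F\G)$. Moreover, $f$ can be chosen finitely supported and common to any finite set of elements $a$.
\end{thm}
\begin{proof}
$1\Rightarrow2$. The representation $\kappa$ is unital, so it is faithful on the simple algebra $A$. Uniqueness follows from Proposition \ref{unique}, and faithfulness from Lemma \ref{faithful}.

$2\Rightarrow3$. The unique map is $\Theta$. Let $\varphi$ be a state on $I$ and put $\psi=\varphi\circ\Theta$. The averaging statement, in the stronger form, is Lemma \ref{average}. Suppose that $\psi$ vanishes on a closed ideal $J$. Then $J$ is invariant under the adjoint action, so $\fP_\varphi(\Theta(J))=0$. Since $\fP_\varphi$ is injective and $\Theta$ is faithful, $J=0$.

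$3\Rightarrow1$. A non-zero closed ideal $J$ contains an element $a$ with $\psi(a)\neq0$. It also contains every $a*f$, and one of these is invertible.
\end{proof}

\begin{rem}
Suppose that $A$ is simple. If $\G$ is unimodular, then $\Theta=h(\cdot)1$, and we obtain Powers averaging to the Haar state. For groups this is the theorem of \cite{H16, K20}. If $\G$ is not unimodular, then $A$ has no tracial state, by Corollaries \ref{simplefaithful} and \ref{traces}. So it has no invariant state, by \cite[Theorem 3.15]{AS22}. Hence $\Theta$ is not scalar valued, and infinitely many states $\psi$ can be used in Theorem \ref{main}.
\end{rem}

For a state $f\in\ell^1(\G)$, a state $\psi$ on $A$ is {\bf $f$-stationary} if $\psi(a*f)=\psi(a)$ for all $a$. The construction of $f$ in the next proof is that of Hartman and Kalantar \cite{HK23}.

\begin{cor}\label{stationary}
Let $\G$ be a countable DQG. Then $C_r(\hG)$ is simple if and only if there is a state $f\in\ell^1(\G)$ for which $C_r(\hG)$ has a unique $f$-stationary state, and this state is faithful.
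\end{cor}
\begin{proof}
Let $J$ be a proper closed ideal. The states vanishing on $J$ form a non-empty weak$^*$ compact convex set which is preserved by $\psi\mapsto\psi(\,\cdot*f)$. So one of them is $f$-stationary. This proves the ``if'' direction, and also shows that stationary states always exist.

Now let $A$ be simple, and let $(a_j)$ be dense in its unit ball. Choose an increasing sequence $(n_k)$ with $(1-2^{1-k})^{n_k}<1/k$. Let $f_1\in\ell^1(\G)$ be a faithful state. By Theorem \ref{main}, we can inductively choose states $f_k$, for $k\geq2$, such that
$$\mathrm{dist}(a_j*f_{i_1}*\cdots*f_{i_r}*f_k,\ \C1)<1/k$$
whenever $j\leq k$, $0\leq r\leq n_k$, and $i_1,\dots,i_r<k$. Put $f=\sum_k2^{-k}f_k$.

Fix $j$ and $k\geq\max(j,2)$, and expand $a_j*f^{*n_k}$ as a convex combination of products. The terms in which all indices are less than $k$ have total weight less than $1/k$. In any other term, the partial product ending at the first index $\geq k$ is within $1/k$ of $\C1$, and further averaging preserves this. So $a_j*f^{*n_k}$ is within $2/k$ of $\C1$. Hence any two $f$-stationary states agree on every $a_j$.

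Finally, let $\psi$ be the stationary state and suppose that $\psi(a^*a)=0$. Then $f(\fP_\psi(a^*a))=0$. Since $f$ is faithful, $\fP_\psi(a^*a)=0$, and $a=0$ by Lemma \ref{faithful}.
\end{proof}

The following gives averaging to the Haar state without unimodularity.

\begin{prop}\label{haar}
If $C(\partial_F\G)\rtimes_r\G$ is simple, then condition 3 of Theorem \ref{main} holds with $\psi=h$.
\end{prop}
\begin{proof}
The representation $\kappa$ is faithful on $\fD$, so $\Theta$ is the only equivariant ucp map $A\to I$, by Proposition \ref{unique}. From \eqref{tilde} we see that $E_0(\widetilde\Theta(a))=h(a)1$ for $a\in\Pol(\hG)$. Hence, by \eqref{kappatheta},
$$|h(a)|\leq\|\widetilde\Theta(a)\|=\|\kappa(\widetilde\Theta(a))\|\leq\|\Theta(a)\|.$$
So $\Theta(a)\mapsto h(a)$ is a well-defined unital contractive functional on a subspace of $I$. It extends to a state $\varphi$ on $I$, and $h=\varphi\circ\Theta$. Now apply Lemma \ref{average}, and recall that $h$ is faithful on $A$.
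\end{proof}

\begin{ques}
If $C_r(\hG)$ is simple and $\G$ is not unimodular, is the Haar state always of the form $\varphi\circ\Theta$?
\end{ques}

Theorem \ref{radical} also narrows down the nuclearity problem. If $C_r(\hG)$ is nuclear, then so is its quotient $C_r(\hG_F)$. By Theorems \ref{reduced} and \ref{radical}, $\G_F$ acts faithfully on its own boundary, and $\G_F$ is trivial exactly when $\hG$ is coamenable, that is, when $\G$ is amenable \cite{T06}. So nuclearity implies amenability for all DQGs if and only if the following question has a negative answer.

\begin{ques}
Is there a non-trivial DQG $\G$ which acts faithfully on its Furstenberg boundary and for which $C_r(\hG)$ is nuclear?
\end{ques}

\end{document}
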